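\documentclass[12pt,journal,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{remk}{Remark}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Capacity Region of the Bidirectional Buffer-Aided Relay Channel with Block Fading above an SNR Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two users exchange messages through a half-duplex relay with unlimited buffers, over block fading Gaussian links and without a direct link. We determine the capacity region of this channel exactly when the signal-to-noise ratios (SNRs) stay above a threshold. The relay may process its observations in any way. The schedule depends on the channel states but not on the messages, and the users do not adapt their codewords to what they receive. For fixed transmit powers, we obtain the entire region if the uplink SNRs are at least 20~dB and the downlink capacities obey a mild upper limit. For a joint long-term power constraint and gains bounded away from zero and infinity, we obtain each weighted sum capacity for all sufficiently large power budgets. In both cases, it is optimal for the relay to decode a lattice combination of the two codewords, to store it, and to broadcast it later. The converse rests on a new inequality, which shows that downlink capacity spent on forwarding noise raises the uplink rates only linearly, with a slope inversely proportional to the SNR. We also show that adaptation at the users can strictly enlarge the region.
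\end{abstract}

\begin{IEEEkeywords}
Bidirectional transmission, capacity region, half-duplex relaying, adaptive mode selection, lattice codes.
\end{IEEEkeywords}

\section{Introduction}

The bidirectional, or two-way, relay channel consists of two users that can reach each other only through a relay \cite{Rankov}. If the nodes are half-duplex and the links fade, one has to decide when the relay listens, when it transmits, and what it forwards. Jamali, Zlatanov, Ikhlef, and Schober \cite{Jamali} optimized these decisions for a buffer-aided relay that decodes both messages. Their protocols select one of six transmission modes in each time slot and yield an achievable rate region. The underlying question, namely which rates are achievable when the relay is not required to decode anything, remained open.

This question is open even without fading. Wilson \emph{et al.} \cite{Wilson} and Nam, Chung, and Lee \cite{Nam} let the relay decode only the sum of two lattice codewords, an instance of compute-and-forward \cite{Nazer}. On a symmetric complex uplink this gives the rate $\log(\frac12+\mathrm{SNR})$, whereas the cut-set bound is $\log(1+\mathrm{SNR})$. Zhu and Gastpar \cite{Zhu} enlarged the achievable region by scaling the two codebooks. The published outer bounds that we know of, including those for half-duplex nodes \cite{Ashar}, are cut-set bounds. Capacity regions have been found for other uplinks, such as deterministic ones \cite{Ong}. The difficulty with the Gaussian uplink is that a converse has to cover both structured codes and relays that forward noisy descriptions of their observations.

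In this paper, we determine the capacity region of the channel in \cite{Jamali} above an SNR threshold, under both power constraints considered there. To our knowledge, these are the first exact results for the whole region of a Gaussian two-way relay channel in a regime where the cut-set bound is not tight. They already are new for static channels. For example, if all four links have SNR $\gamma\ge100$, the largest rate that can be sustained in both directions is
\begin{equation}\label{sym}
\left(\frac1{\log(\frac12+\gamma)}+\frac1{\log(1+\gamma)}\right)^{-1}.
\end{equation}
The converse has two steps. First, we prove that a relay can exceed the lattice rates only by forwarding information about its own noise, and that each nat of such information buys at most $O(1/\mathrm{SNR})$ nats of rate. Second, we show that the downlink time used for this purpose is always worth more as listening time.

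Several ingredients come from earlier work. Charging a relay for the noise it forwards goes back to Zhang \cite{Zhang} and underlies the bounds for the one-way relay channel in \cite{WuOzgur,LiuOzgur,Bai}. Those bounds involve the square root of the charge. Our second step needs a linear dependence, together with a constant term that is exact. We use auxiliary receivers in the spirit of \cite{GohariNair,ElGamal}, and Talagrand's transportation inequality as in \cite{Bai,PolyanskiyWu}. The achievability part combines the known codes of \cite{Zhu} and \cite{Tuncel,Oechtering} with the adaptive scheduling of \cite{Jamali}.

Section II introduces the model and the key inequality. Sections III and IV treat fixed transmit powers and a joint long-term power constraint, respectively. Section V gives numerical values, and Section VI concludes. The proofs are in the appendices.

\section{System Model and Problem Formulation}

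In this section, we define the channel, recall the rates of lattice coding on the uplink, and state the inequality behind both converses. Logarithms are natural, and $C(x)=\log(1+x)$.

\subsection{Channel Model}

Transmission extends over $N$ time slots of $n$ complex symbols each. Slot $i$ is either an uplink slot or a downlink slot, with received signals
\begin{align*}
\text{uplink:}\quad &Y_r(i)=h_1(i)X_1(i)+h_2(i)X_2(i)+Z_r(i),\\
\text{downlink:}\quad &Y_j(i)=h_j(i)X_r(i)+Z_j(i),\qquad j=1,2.
\end{align*}
All noise samples are independent and $\mathcal{CN}(0,1)$. The six modes of \cite{Jamali} are special cases of these two. The coefficients form a stationary ergodic process and are known causally at all nodes. We write $S_j=|h_j|^2$ and $S=(S_1,S_2)$, and assume $E[C(S_j)]<\infty$. Static channels are included.

As in \cite{Jamali}, the type of each slot is determined by the channel states and by coin flips known to all nodes. Thus the schedule carries no message, in contrast to \cite{Kramer}. Also as in \cite{Jamali}, the users are \emph{non-adaptive}: the codewords of a user are functions of its message, the states, and the coin flips. The relay may transmit any function of the states, the coin flips, and everything it has received. Each user decodes from its own message and its received signals, knowing the states and the coin flips.

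The messages are independent and uniform. Let $R_j$ be the rate of the message of user $j$, in nats per complex symbol. A pair $(R_1,R_2)$ is achievable if there are codes with $N,n\to\infty$ whose rates tend to it and whose average error probabilities tend to zero. The capacity region is the set of achievable pairs. We consider two power constraints.
\begin{enumerate}
\item \emph{Fixed transmit powers:} In every slot, and given the states and coin flips, the expected energy per symbol of node $j\in\{1,2,r\}$ is at most $P_j$. We then write $C_{jr}=C(P_jS_j)$ and $C_{rj}=C(P_rS_j)$.
\item \emph{Joint long-term constraint:} The expected total energy of the three nodes is at most $nNP_t$.
\end{enumerate}

\subsection{Achievable Rates of the Uplink Mode}

For uplink SNRs $\gamma_1,\gamma_2>0$, define $\alpha\in(0,\pi/2)$ by
\[
\cos^2\alpha=\frac{\gamma_1\gamma_2}{(1+\gamma_1)(1+\gamma_2)}.
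\]
A \emph{split} is a pair $\alpha_1,\alpha_2\ge0$ with $\alpha_1+\alpha_2=\alpha$. For a split and for weights $w_1,w_2\ge0$, let
\begin{equation}\label{K}
K_j=(1+\gamma_j)\cos^2\alpha_j,\qquad
\Phi_w(\gamma_1,\gamma_2)=\max_{\text{splits}}\,\{w_1\log K_1+w_2\log K_2\}.
\end{equation}
The maximizing split is called $w$-optimal. The following lemma is a reparametrization of the rates in \cite{Zhu}. It is stated for real signals, and a complex symbol counts as two real ones.

\begin{lem}\label{lattice}
Consider $Y=A_1+A_2+Z$ in $\mathbb R^m$ with standard Gaussian noise $Z$, and fix a split. There are codebooks with $\|A_j\|^2\le m\gamma_j$, whose rates per real symbol tend to $\frac12\max\{\log K_j,0\}$, for which $\sqrt{K_1/\gamma_1}\,A_1+\sqrt{K_2/\gamma_2}\,A_2$ can be decoded from $Y$ with vanishing average error probability as $m\to\infty$.
\end{lem}
\begin{IEEEproof}
See Appendix \ref{AppLattice}.
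\end{IEEEproof}

\subsection{An Upper Bound for Arbitrary Relay Processing}

In the next lemma, $W$ stands for everything that user 2 receives from the relay.

\begin{lem}\label{key}
Let $\lambda_1,\lambda_2\ge0$ with $\lambda_1+\lambda_2=1$, and let $p\ge100$. For $t=1,\dots,m$, let $\gamma_{1t},\gamma_{2t}\ge p$, and let $K_{1t},K_{2t}$ be given by the $\lambda$-optimal split. Let $A_1,A_2\in\mathbb R^m$ be independent random vectors with finitely many values, let $Y=A_1+A_2+Z$ with independent standard Gaussian $Z$, and let $(A_1,A_2)\to Y\to W$ be a Markov chain. Then
\begin{equation}\label{keyineq}
\lambda_1I(A_1;W|A_2)+\lambda_2I(A_2;Y|A_1)\le\Gamma+\frac{180\,\lambda_1\lambda_2}{p}\,I(Y;W|A_1,A_2),
\end{equation}
where
\[
\Gamma=\frac12\sum_{t=1}^m\sum_{j=1}^2\lambda_j\left[\log K_{jt}+\Big(1-\frac{\lambda_j}{K_{jt}}\Big)\Big(\frac{E[A_{jt}^2]}{\gamma_{jt}}-1\Big)\right].
\]
\end{lem}
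\begin{IEEEproof}
See Appendix \ref{AppKey}.
\end{IEEEproof}

\begin{remk}
The last term in (\ref{keyineq}) measures the relay noise that reaches user 2. The noise that reaches user 1 does not appear. This matters because, at a typical boundary point, only one of the two downlinks is fully loaded. Moreover, the lemma imposes no power constraint. The $\gamma_{jt}$ are reference values and $\Gamma$ is affine in the actual powers, so that power control and coding across fading states are covered.
\end{remk}

\section{Capacity Region under Fixed Transmit Power Constraint}

In this section, $\gamma_j=P_jS_j$. We first give the capacity region and then examine the assumption that the users are non-adaptive.

\subsection{Non-Adaptive Users}

\begin{theo}\label{fixed}
Suppose that, for some $p\ge100$ and with probability one,
\begin{equation}\label{hyp}
\min\{P_1S_1,P_2S_2\}\ge p\qquad\text{and}\qquad
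\max\{C_{r1},C_{r2}\}\le\frac p{200}\,(C_{1r}+C_{2r}).
\end{equation}
Then the capacity region is the closure of the set of pairs $R_1,R_2\ge0$ that satisfy
\begin{equation}\label{region}
\begin{aligned}
R_1&\le\min\big\{E[q\log K_1],\ E[(1-q)C_{r2}]\big\},\\
R_2&\le\min\big\{E[q\log K_2],\ E[(1-q)C_{r1}]\big\}
\end{aligned}
\end{equation}
for some listening probability $q\in[0,1]$ and some split, both measurable functions of $S$.
\end{theo}
\begin{IEEEproof}
See Appendix \ref{AppFixed}.
\end{IEEEproof}

\begin{remk}
If $P_1=P_2=P_r$, the second condition in (\ref{hyp}) holds automatically for $p\ge200$. If in addition $S_1=S_2$, it holds for $p\ge100$. We have not optimized these constants.
\end{remk}

\begin{cor}\label{corsym}
For a static channel in which all four links have SNR $\gamma\ge100$, the largest $R$ such that $(R,R)$ is achievable is given by (\ref{sym}).
\end{cor}
\begin{IEEEproof}
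The split $\alpha_1=\alpha_2$ maximizes $\min\{K_1,K_2\}$ and gives $K_j=(1+\gamma)(1+\cos\alpha)/2=\frac12+\gamma$. It remains to choose $q$ such that the two terms in (\ref{region}) are equal.
\end{IEEEproof}

\begin{remk}
By the duality argument in Appendix \ref{AppJoint}, the maximum of $\eta_1R_1+\eta_2R_2$ over (\ref{region}) is
\[
\min_{0\le\mu_j\le\eta_j}E\big[\max\{\Phi_{\eta-\mu}(\gamma_1,\gamma_2),\ \mu_1C_{r2}+\mu_2C_{r1}\}\big].
\]
Hence, adaptive mode selection with long-term selection weights, as proposed in \cite{Jamali}, has the optimal form. The three decode-and-forward uplink metrics of \cite{Jamali} have to be replaced by the single metric $\Phi_{\eta-\mu}$.
\end{remk}

\subsection{Adaptive Users}

For some discrete two-way relay channels, feedback to the users is known to help \cite{Fong}. With Theorem \ref{fixed} at hand, we can show that it also helps on the Gaussian channel. Thus the theorem would be false for adaptive users.

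\begin{Prop}\label{adaptive}
Consider the static channel with $P_1S_1=P_2S_2=P_rS_2=\gamma$ and $P_rS_1=\gamma^{10}$. For all sufficiently large $\gamma$, condition (\ref{hyp}) holds with $p=\gamma$, and a pair outside the region of Theorem \ref{fixed} becomes achievable if user 1 may adapt its codewords to its past receptions.
\end{Prop}
\begin{IEEEproof}
See Appendix \ref{AppAdaptive}.
\end{IEEEproof}

\section{Capacity Region under Joint Long-term Power Constraint}

In this section, the powers are optimized as well. Fix $\eta_1,\eta_2>0$ with $\eta_1+\eta_2=1$. For selection weights $\mu_j\in[0,\eta_j]$ and a power weight $\xi>0$, put $w_j=\eta_j-\mu_j$ and define the selection metrics
\begin{align*}
\Lambda_u&=\sup_{P_1,P_2>0}\{\Phi_w(P_1S_1,P_2S_2)-\xi(P_1+P_2)\},\\
\Lambda_d&=\sup_{P_r\ge0}\{\mu_1C(P_rS_2)+\mu_2C(P_rS_1)-\xi P_r\}.
\end{align*}
Let $G(\mu,\xi)=E[\max\{\Lambda_u,\Lambda_d\}]+\xi P_t$.

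\begin{theo}\label{joint}
Suppose that $S_1$ and $S_2$ take values in a compact subinterval of $(0,\infty)$. There is a threshold, depending only on this interval and on $(\eta_1,\eta_2)$, such that for all $P_t$ above it the maximum of $\eta_1R_1+\eta_2R_2$ over the capacity region equals $\min_{\mu,\xi}G(\mu,\xi)$.
\end{theo}
\begin{IEEEproof}
See Appendix \ref{AppJoint}.
\end{IEEEproof}

\begin{remk}
Theorem \ref{joint} places no lower limit on the powers that a code may use in individual slots. The converse therefore also covers codes that silence a user or operate at low SNR part of the time.
\end{remk}

\section{Numerical Results}

We evaluate Corollary \ref{corsym} against two benchmarks. For this channel, decode-and-forward with the six modes of \cite{Jamali} achieves the symmetric rate $(2/C(2\gamma)+1/C(\gamma))^{-1}$, and the cut-set bound is $C(\gamma)/2$. The values in nats per symbol are as follows.
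\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$\gamma$ & Decode-and-forward & Capacity & Cut-set bound\\\hline
20 dB & 1.68406 & 2.30632 & 2.30756\\
30 dB & 2.45186 & 3.45425 & 3.45438\\\hline
\end{tabular}
\end{center}
Decode-and-forward loses a third of the capacity as $\gamma\to\infty$. The distance from the capacity to the cut-set bound is small, about $1/(8\gamma)$, but no relaying strategy can recover any part of it.

\section{Conclusion}

We have determined the capacity region of the half-duplex bidirectional buffer-aided relay channel with block fading above an SNR threshold. Lattice decoding at the relay, combined with adaptive mode selection, is optimal among all relaying strategies. The results do not cover fading laws that reach down to zero, such as Rayleigh fading, or schedules that carry information. They also do not give the capacity of the full-duplex channel, where downlink time cannot be exchanged for uplink time. For adaptive users, the region can be strictly larger and remains unknown.

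\appendices

\section{Proof of Lemma \ref{lattice}}\label{AppLattice}

We begin with an identity that is also used in Appendix \ref{AppKey}. Let $\lambda_1+\lambda_2=1$. Since $\log\cos$ is strictly concave, a split is $\lambda$-optimal if and only if
\[
\tan\alpha_1=\lambda_2\tau,\qquad\tan\alpha_2=\lambda_1\tau,\qquad\text{where }\tau=\tan\alpha_1+\tan\alpha_2 .
\]
In particular, every split is $\lambda$-optimal for some $\lambda$. Put
\[
a_j=\sqrt{\gamma_j/K_j},\qquad X_j=A_j/a_j,\qquad L=X_1+X_2,\qquad T=\lambda_2X_1-\lambda_1X_2 .
\]
By (\ref{K}), $a_j^2+1/K_j=1+\tan^2\alpha_j$ and $a_1a_2=1-\tan\alpha_1\tan\alpha_2$. Hence, as quadratic forms,
\begin{equation}\label{form}
X_1^2/K_1+X_2^2/K_2+(a_1X_1+a_2X_2)^2=L^2+\tau^2T^2 .
\end{equation}
The left side is the posterior precision form for independent Gaussian $X_j$ of variances $K_j$. So the best linear estimate of $L$ from $Y$ has error variance 1.

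By Siegel's mean value theorem \cite{Siegel}, there is a random lattice $\mathbb L\subset\mathbb R^m$ of any prescribed covolume $V$ such that the expected number of its nonzero points in a Borel set is the volume of the set divided by $V$. Take $V=(2\pi ec)^{m/2}$ with $c>1$. Independently, draw $X_j$ uniformly from the ball $\mathcal B_j$ of radius $\sqrt{mK_j}$, and let codebook $j$ be $(X_j+\mathbb L)\cap\mathcal B_j$. Given the lattice and the codebooks, $X_1$ and $X_2$ are independent and uniform on their codebooks.

The coset of $X_j$ has a density proportional to the size of the codebook. Therefore, this size is below $\mathrm{vol}(\mathcal B_j)/(mV)=(K_j/c)^{m/2}e^{o(m)}$ with probability at most $1/m$. To obtain a prescribed smaller size, keep $X_j$ and a uniformly chosen subset of the other words. This preserves uniformity.

The error of the linear estimate of $L$ is independent of $\mathbb L$, and its squared norm divided by $m$ tends to 1 in probability. The decoder knows the coset $L+\mathbb L$. It lists the points of this coset within distance $\sqrt{mc'}$ of the estimate, where $1<c'<c$. The list contains $L$ with probability tending to one, and the expected number of other points in it is $(c'/c)^{m/2}e^{o(m)}\to0$. Fix a good realization of the codebooks and let $c\downarrow1$. \hfill$\blacksquare$

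\section{Proof of Lemma \ref{key}}\label{AppKey}

We may assume that $W$ takes finitely many values. Indeed, $I(A_1;W|A_2)$ is the supremum over finite quantizations of $W$, and quantization does not increase $I(Y;W|A_1,A_2)$. We may also assume that $A_1$ and $A_2$ have mean zero, because centering changes no mutual information and does not increase $\Gamma$.

We use the notation of Appendix \ref{AppLattice} in each coordinate. All coefficients act coordinatewise, the index $t$ is suppressed, and $\sum$ denotes summation over $t$. Let $X=(X_1,X_2)$ and $\epsilon=I(Y;W|X)$.

\subsection{Auxiliary Receivers}

We have $X_1=\lambda_1L+T$ and $X_2=\lambda_2L-T$, so that
\[
Y=a_LL+a_TT+Z,\qquad a_L=\lambda_1a_1+\lambda_2a_2,\qquad a_T=a_1-a_2 .
\]
Comparing the coefficients of $L^2$ and $LT$ in (\ref{form}) gives
\[
a_L^2=1-\lambda_1^2/K_1-\lambda_2^2/K_2,\qquad a_La_T=\lambda_2/K_2-\lambda_1/K_1 .
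\]
Moreover, $K_j\ge(1+\gamma_j)\cos^2\alpha\ge p^2/(1+p)$ and $\tau^2\le\tan^2\alpha\le2/p+1/p^2$. Put $s=p/4$ and $b=\sqrt{1/s-\tau^2}$. For $p\ge100$, we obtain
\begin{equation}\label{num}
K_j\ge0.99p,\qquad0.9949\le a_L\le1,\qquad|a_T|\le1.02/p,\qquad1.99/p\le b^2\le1/s .
\end{equation}

A \emph{receiver} is an observation $O$ of $X$ which in each coordinate equals $HX$, for some matrix $H$, plus standard Gaussian noise. The noise is independent of $X$ and across coordinates. The \emph{type} of the receiver is the family of $2\times2$ matrices
\[
M=(K^{-1}+H^{\mathsf T}H)^{-1},\qquad K=\diag(K_1,K_2).
\]
This is the posterior covariance of $X$ under the reference law $Q$, in which all $X_{jt}$ are independent $\mathcal N(0,K_{jt})$. Every family with $0\prec M\preceq K$ is a type. With $u=(1,-1)^{\mathsf T}$ and unit vectors $e_1,e_2$, define
\[
M_0=\lambda\lambda^{\mathsf T}+s\,uu^{\mathsf T},\qquad M_j(v,y)=v\,e_je_j^{\mathsf T}+y\,uu^{\mathsf T}.
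\]
The inverses of $M_0$, $M_1(v,y)$, and $M_2(v,y)$ have the quadratic forms $L^2+T^2/s$, $\;L^2/v+X_2^2/y$, and $L^2/v+X_1^2/y$, respectively.

\subsection{Consequence of the Independence of the Users}

\begin{lem}\label{indep}
Let $O_0$ be a receiver of type $M_0$. For $j=1,2$, let $O_j$ be a receiver of type $M_j(v_j,s)$, where $0<v_j\le5$ may depend on $t$. Then
\[
I(X;O_0)-\lambda_1I(X_2;O_1)-\lambda_2I(X_1;O_2)\le\Gamma .
\]
\end{lem}

\begin{IEEEproof}
Let $O$ be jointly Gaussian with $X$ under $Q$, with posterior covariance $M\succ0$. Let $P$ be obtained from $Q$ by giving $X$ its true law and keeping the law of $O$ given $X$. The ratio $dP_O/dQ_O$ is the $P$-average over $x$ of the ratio of the posterior to the prior $Q$-density at $x$. It thus depends on $O$ only through $E_Q[X|O]$. Hence, the divergence $\cD(M)=D(P_O\|Q_O)$ depends only on $M$. Let $\delta_1(v)=\cD(\diag(v,K_2))$ and $\delta_2(v)=\cD(\diag(K_1,v))$. We use three properties.
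\begin{enumerate}
\item[(a)] $\cD$ is nonnegative and nonincreasing in the semidefinite order.
\item[(b)] $\cD(\diag(v,v'))=\delta_1(v)+\delta_2(v')$.
\item[(c)] If $0\prec M'\preceq M$, $\Delta\succeq0$, and $M+\Delta\preceq K$, then
\[
\cD(M)-\cD(M+\Delta)\le\cD(M')-\cD(M'+\Delta).
\]
\end{enumerate}
Property (a) is data processing, and (b) is the independence of $X_1$ and $X_2$. Property (c) is an analogue of the submodularity of the entropy of sums \cite{Madiman}. To prove it, write $X=G_0+G_1+G_2+G_3$ under $Q$, with independent Gaussian terms of covariances $K-M-\Delta$, $\Delta$, $M-M'$, and $M'$. The observations $G_0$, $(G_0,G_1)$, $(G_0,G_2)$, and $(G_0,G_1,G_2)$ have posterior covariances $M+\Delta$, $M$, $M'+\Delta$, and $M'$. The right side of (c) minus the left side therefore equals $I_P(G_1;G_2|G_0)\ge0$.

For a receiver of type $M$, we have $I(X;O)=E[D(P_{O|X}\|Q_O)]-\cD(M)$. The second moment matrix of $X$ is diagonal in each coordinate. With $\pi_j=(E[X_j^2]-K_j)/K_j^2$, the formula for the divergence between Gaussian laws gives
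\begin{equation}\label{info}
I(X;O)=\frac12\sum\Big[\log\frac{\det K}{\det M}+(K_1-M_{11})\pi_1+(K_2-M_{22})\pi_2\Big]-\cD(M).
\end{equation}
In particular, $\cD$ is continuous. Given $X_2$, the receiver $O_1$ is equivalent to one of type $\diag(v_1,K_2)$. Applying (\ref{info}) to both terms of $I(X_2;O_1)=I(X;O_1)-I(X_1;O_1|X_2)$, we get
\[
I(X_2;O_1)=\frac12\sum\Big[\log\frac{K_2}s-s\pi_1+(K_2-s)\pi_2\Big]-\cD(M_1(v_1,s))+\delta_1(v_1),
\]
and symmetrically for $O_2$. Also $\det M_0=s$ and $(M_0)_{jj}=\lambda_j^2+s$. In the expression to be bounded, the terms without divergences thus add up to
\[
\frac12\sum\sum_j\lambda_j\big[\log K_j+(K_j-\lambda_j)\pi_j\big]=\Gamma .
\]
It remains to show that
\begin{equation}\label{deficit}
\sum_{j}\lambda_j\big[\cD(M_j(v_j,s))-\delta_j(v_j)\big]\le\cD(M_0).
\end{equation}
All matrices used below have trace at most $p/2+9<0.99p$, so they are $\preceq K$.

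First, for $v\le v'$,
\begin{equation}\label{raise}
\cD(M_1(v,y))-\delta_1(v)\le\cD(M_1(v',y))-\delta_1(v').
\end{equation}
To see this, apply (c) with $M=M_1(v,y)$, $\Delta=(v'-v)e_1e_1^{\mathsf T}$, and $M'=\diag(v-\theta,\ \theta y/(\theta+y))\preceq M$. Then use (b) and let $\theta\downarrow0$.

Next, let $\psi(y)=\cD(M_1(5,y))$ and $\delta_j=\delta_j(5)$. By (a) and (c), $\psi$ is nonincreasing and convex. Since $M_1(15,10)\succeq\diag(5,5)$, inequality (\ref{raise}) together with (a) and (b) gives
\[
\psi(10)\le\delta_1+\cD(M_1(15,10))\le2\delta_1+\delta_2 .
\]
Furthermore, $\lambda=e_1-\lambda_2u$ implies $\lambda\lambda^{\mathsf T}\preceq2e_1e_1^{\mathsf T}+2\lambda_2^2uu^{\mathsf T}$. Thus $M_1(5,s+2\lambda_2)\succeq M_0$, and $\psi(s+2\lambda_2)\le\cD(M_0)$. By convexity and $s\ge25$,
\[
\psi(s)\le\psi(s+2\lambda_2)+\frac{2\lambda_2}{s-10}\,\psi(10)\le\cD(M_0)+\frac{2\lambda_2}{15}(2\delta_1+\delta_2).
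\]
By (\ref{raise}), the bracket for $j=1$ in (\ref{deficit}) is at most $\psi(s)-\delta_1$. The case $j=2$ is symmetric. So the left side of (\ref{deficit}) is at most
\[
\cD(M_0)+\tfrac25\lambda_1\lambda_2(\delta_1+\delta_2)-\lambda_1\delta_1-\lambda_2\delta_2\le\cD(M_0).
\]
\end{IEEEproof}

\subsection{A First Bound from a Posterior Sample}

Let $Y_-=bT+Z_-$, where $Z_-$ is standard Gaussian and independent of $(X,Z,W)$. By (\ref{form}), the receiver $O_0=(Y,Y_-)$ has type $M_0$. Draw $\tilde X$ from the true posterior law of $X$ given $O_0$, conditionally independently of all other variables, including those constructed below. Define $\tilde L,\tilde T$ from $\tilde X$, and put
\[
\ell=L-\tilde L,\qquad\vartheta=T-\tilde T,\qquad\sigma=\sum E[\ell^2].
\]
The law of $(X,\tilde X,O_0,W)$ is invariant under the exchange of $X$ and $\tilde X$ (the Nishimori symmetry). This exchange maps $\ell$ to $-\ell$, $Z$ to $Z+a_L\ell+a_T\vartheta$, and $Z_-$ to $Z_-+b\vartheta$. Hence,
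\begin{equation}\label{swap}
E[Z\ell]=-\tfrac12E[(a_L\ell+a_T\vartheta)\ell],\qquad E[Z_-\ell]=-\tfrac b2E[\vartheta\ell].
\end{equation}
For any observation $O$ with conditional density $f(o|x)$, Bayes' rule gives the following form of the Gibbs variational inequality:
\begin{equation}\label{gibbs}
I(X;O)-I(X;O_0)=E\Big[\log\frac{f(O|X)}{f(O|\tilde X)}\Big]-E\big[D(P_{X|O_0}\|P_{X|O})\big]\le E\Big[\log\frac{f(O|X)}{f(O|\tilde X)}\Big].
\end{equation}

Let $d_1=-\lambda_2/(sb)$, $d_2=\lambda_1/(sb)$, and $U_j=Y_-+d_jL$. The precision form of the receiver $(Y,U_1)$ is
\[
L^2+\tau^2T^2+(bT+d_1L)^2=(1+d_1^2-\lambda_2^2/s)L^2+X_2^2/s .
\]
Since $sb^2\le1$, its type is $M_1(v_1,s)$ with $v_1\le1$. Likewise, $(Y,U_2)$ has type $M_2(v_2,s)$ with $v_2\le1$. For $O=(Y,U_j)$, the logarithm in (\ref{gibbs}) equals
\[
\frac12\sum\big[(Z+a_L\ell+a_T\vartheta)^2-Z^2+(Z_-+b\vartheta+d_j\ell)^2-Z_-^2\big].
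\]
The exchange symmetry and (\ref{swap}) then yield
\begin{equation}\label{beta}
I(X;Y,U_j)\le I(X;O_0)+\beta_j,\qquad\beta_j=\frac12\sum\big(d_j^2E[\ell^2]+bd_jE[\vartheta\ell]\big).
\end{equation}
The cross terms cancel in the weighted sum, because $\lambda_1d_1+\lambda_2d_2=0$. By (\ref{num}),
\begin{equation}\label{betasum}
\lambda_1\beta_1+\lambda_2\beta_2=\frac{\lambda_1\lambda_2}2\sum\frac{E[\ell^2]}{s^2b^2}\le\frac{4.03\lambda_1\lambda_2}p\,\sigma .
\end{equation}
Let $J$ be the left side of (\ref{keyineq}). We have
\begin{align}
I(X_1;W|X_2)&\le I(X;Y,U_1)-I(X_2;Y,U_1),\nonumber\\
I(X_2;Y|X_1)&\le I(X;Y,U_2)-I(X_1;Y,U_2).\label{user2}
\end{align}
Combining these with (\ref{beta}), (\ref{betasum}), and Lemma \ref{indep} gives
\begin{equation}\label{first}
J-\Gamma\le\frac{4.03\lambda_1\lambda_2}p\,\sigma .
\end{equation}

\subsection{A Second Bound that Uses the Forwarded Signal}

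We now replace $(Y,U_1)$ by a weaker receiver together with $W$. Define $\varphi\in(-\pi/2,\pi/2)$ by $\tan\varphi=a_T/b$, and put $r=a_L\cos\varphi$ and $\omega=d_1\sin\varphi$. By (\ref{num}),
\[
0.992\le r\le1,\qquad|\omega|\le|a_T|/(sb^2)\le0.021 .
\]
Rotate $(Y,U_1)$ into the two components
\[
B=Y\sin\varphi+U_1\cos\varphi,\qquad Y\cos\varphi-U_1\sin\varphi=(r-\omega)L+Z_\perp .
\]
Their noises are $Z_B=Z\sin\varphi+Z_-\cos\varphi$ and $Z_\perp=Z\cos\varphi-Z_-\sin\varphi$. By (\ref{swap}),
\begin{equation}\label{perp}
E[Z_\perp\ell]=-\tfrac r2E[\ell^2].
\end{equation}

Talagrand's inequality \cite{Talagrand} states that any law $\rho$ on $\mathbb R^m$ can be coupled with $\mathcal N(0,I)$ at mean squared distance at most $2D(\rho\|\mathcal N(0,I))$. We apply it to the conditional law of $Z_\perp$ given $(X,W,B)$. The expected divergence is
\[
I(Z_\perp;W|X,Z_B)\le I(Z,Z_-;W|X)=\epsilon .
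\]
We thus obtain a standard Gaussian vector $Z^*$, independent of $(X,W,B)$, such that $\zeta=Z^*-Z_\perp$ satisfies $\sum E[\zeta^2]\le2\epsilon$.

Let $V=L/2+Z^*$. Then $(B,V)$ is a receiver of type $M_1(v,s)$, where
\[
1/v=1/v_1-(r-\omega)^2+1/4\ge1.25-1.021^2>1/5 .
\]
So Lemma \ref{indep} applies to it. We use (\ref{gibbs}) with $O=(W,B,V)$. Given $X$, the vector $V$ is independent of $(W,B)$, so the logarithm in (\ref{gibbs}) splits into two terms.

The term belonging to $V$ is $\frac12\sum[(Z^*+\ell/2)^2-(Z^*)^2]$. By (\ref{perp}), its expectation is
\begin{equation}\label{Vterm}
\sum\Big(\big(\tfrac18-\tfrac r4\big)E[\ell^2]+\tfrac12E[\zeta\ell]\Big).
\end{equation}

For the other term, let $f(w,z|x)$ be the density of $(W,B)$ given $X=x$. The exchange of $X$ and $\tilde X$ maps $B$ to $B-d_1\ell\cos\varphi$. Hence,
\[
E[\log f(W,B|\tilde X)]=E[\log f(W,B-d_1\ell\cos\varphi\,|X)].
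\]
For a fixed vector $g$, tilt the law of $Z_-$ by $\exp(\langle Z_-,g\rangle-\|g\|^2/2)$. This shifts $Z_-$ by $g$. It leaves the law of $(Y,W)$ given $X$ unchanged and shifts $B$ by $g\cos\varphi$. By Jensen's inequality,
\[
\frac{f(w,z-g\cos\varphi\,|x)}{f(w,z|x)}=E\big[e^{\langle Z_-,g\rangle-\|g\|^2/2}\,\big|\,x,w,z\big]\ge e^{\langle E[Z_-|x,w,z],\,g\rangle-\|g\|^2/2}.
\]
We use this for each of the finitely many values of $g=d_1\ell$. Let $\bar Z=E[Z_\perp|X,W,B]$. Since $Z_-=Z_B\cos\varphi-Z_\perp\sin\varphi$ and $Z_B$ is a function of $(X,B)$,
\[
E[Z_-|X,W,B]=Z_-+(Z_\perp-\bar Z)\sin\varphi .
\]
With (\ref{swap}) and (\ref{perp}), we arrive at
\begin{align}
E\Big[\log\frac{f(W,B|X)}{f(W,B|\tilde X)}\Big]
&\le\sum\Big(\tfrac12d_1^2E[\ell^2]-d_1E[Z_-\ell]-\omega E[(Z_\perp-\bar Z)\ell]\Big)\nonumber\\
&=\beta_1+\sum\Big(\tfrac{\omega r}2E[\ell^2]+\omega E[\bar Z\ell]\Big).\label{WBterm}
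\end{align}

We add (\ref{Vterm}) and (\ref{WBterm}). The coefficient of $E[\ell^2]$ is $\frac18-\frac r2(\frac12-\omega)\le-0.112$. Since $\bar Z=-E[\zeta|X,W,B]$, we have $E[\bar Z^2]\le E[\zeta^2]$ in each coordinate. Therefore,
\[
\tfrac12E[\zeta\ell]+\omega E[\bar Z\ell]\le0.521\sqrt{E[\zeta^2]E[\ell^2]}\le0.056\,E[\ell^2]+1.22\,E[\zeta^2].
\]
It follows that
\[
I(X;W,B,V)\le I(X;O_0)+\beta_1-0.056\,\sigma+2.44\,\epsilon .
\]
Moreover, $I(X_1;W|X_2)\le I(X;W,B,V)-I(X_2;B,V)$. We combine these two inequalities with (\ref{user2}), (\ref{beta}) for $j=2$, (\ref{betasum}), and Lemma \ref{indep}. The result is
\begin{equation}\label{second}
J-\Gamma\le\frac{4.03\lambda_1\lambda_2}p\,\sigma+\lambda_1(2.44\,\epsilon-0.056\,\sigma).
\end{equation}

Finally, give (\ref{second}) the weight $72\lambda_2/p\le1$ and (\ref{first}) the complementary weight. Since $72\cdot0.056>4.03$, the coefficient of $\sigma$ is nonpositive. Since $72\cdot2.44<180$, we obtain (\ref{keyineq}). \hfill$\blacksquare$

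\section{Proof of Theorem \ref{fixed}}\label{AppFixed}

\subsection{Achievability}

Take rates strictly below the bounds in (\ref{region}). At an arbitrarily small loss, we may assume that the SNRs and the splits take finitely many values, since the nodes can reduce their amplitudes. The users also compensate the channel phases.

Group the slots into frames of $F$ slots. A slot is an uplink slot with probability $q(S)$. In such a slot, the users send the next parts of their messages with the codes of Lemma \ref{lattice}, and the relay stores the decoded combination. By the ergodic theorem, messages of $nFR_1$ and $nFR_2$ nats fit into one frame with probability tending to one as $F\to\infty$. The stored sequence is a function of the two messages that is injective in each of them when the other is fixed.

The relay assigns an independent Gaussian codeword to each possible stored sequence and sends it in the downlink slots of the next frame \cite{Tuncel,Oechtering}. User 2 knows its own message, so it has to distinguish only $e^{nFR_1}$ codewords. Since $R_1<E[(1-q)C_{r2}]$, it succeeds with high probability, and the same holds for user 1. The relay meets its power constraint after an arbitrarily small back-off. We choose first the number of frames, then $F$, and then $n$ large. This argument does not use (\ref{hyp}), and it also applies to powers that depend on the state.

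\subsection{Converse}

Fix a code, and let $\cS$ denote all states and coin flips. Write the uplink signals as real vectors, scaled to unit noise variance per real coordinate. Let $A_j$ be the contribution of user $j$, and let $Y$ be the observation of the relay. Let $W_j$ be the downlink observation of the user that decodes message $j$. Given $\cS$, the vectors $A_1,A_2$ are independent and $(A_1,A_2)\to Y\to W_j$ is a Markov chain. Define
\[
R_1'=\frac{I(A_1;W_1|A_2,\cS)}{nN},\qquad R_2'=\frac{I(A_2;W_2|A_1,\cS)}{nN},\qquad\epsilon_j=\frac{I(Y;W_j|A_1,A_2,\cS)}{nN}.
\]
By Fano's inequality, $R_j\le R_j'+o(1)$. By the Markov chain,
\begin{equation}\label{downinfo}
nN(R_1'+\epsilon_1)=I(Y;W_1|A_2,\cS)\le I(Y;W_1|\cS),
\end{equation}
and symmetrically for message 2. The right side is at most the expected total capacity of the downlink slots toward user 2.

Let $q(S)$ be the probability that slot $i$ is an uplink slot given $S(i)=S$, averaged over $i$. By stationarity and (\ref{downinfo}),
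\begin{equation}\label{down}
R_1'+\epsilon_1\le E[(1-q)C_{r2}],\qquad R_2'+\epsilon_2\le E[(1-q)C_{r1}].
\end{equation}
Apply Lemma \ref{key} for each value of $\cS$, with $\gamma_{jt}=P_jS_j(i)$ on the $2n$ real coordinates of uplink slot $i$. The power terms of $\Gamma$ have a nonpositive sum in every slot. We use the lemma once with $W_1$, and once with $W_2$ and the users interchanged. After averaging over $\cS$, we get, with $\epsilon=\min\{\epsilon_1,\epsilon_2\}$,
\begin{equation}\label{up}
\lambda_1R_1'+\lambda_2R_2'\le E[q\,\Phi_\lambda]+\frac{180\lambda_1\lambda_2}p\,\epsilon\qquad\text{for all }\lambda .
\end{equation}

We now convert downlink time into uplink time. Let $D=\max_jE[(1-q)C_{rj}]$, so that $\epsilon\le D$. Put $q'=q+(\epsilon/D)(1-q)$, or $q'=q$ if $D=0$. Each right side in (\ref{down}) decreases by at most $\epsilon$ when $q$ is replaced by $q'$. Hence, $(R_1',R_2')$ satisfies the downlink constraints in (\ref{region}) for $q'$.

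For every split, $\log K_j\ge C_{jr}-\tan^2\alpha\ge0.99\,C_{jr}$. With (\ref{hyp}), this gives
\[
\Phi_\lambda\ge0.99\,\lambda_1\lambda_2(C_{1r}+C_{2r})\ge\frac{180\lambda_1\lambda_2}p\max\{C_{r1},C_{r2}\}.
\]
Therefore, $E[q'\Phi_\lambda]\ge E[q\Phi_\lambda]+180\lambda_1\lambda_2\epsilon/p$. By (\ref{up}),
\[
\lambda_1R_1'+\lambda_2R_2'\le E[q'\Phi_\lambda]\qquad\text{for all }\lambda .
\]
Consider the set of pairs dominated by $(E[q'\log K_1],E[q'\log K_2])$ for some choice of splits. It is convex because $\log\cos$ is concave, and its support function is $E[q'\Phi_\lambda]$. So its closure contains $(R_1',R_2')$. An arbitrarily small reduction of $R_1'$ and $R_2'$ thus gives a pair that satisfies (\ref{region}) for $q'$. \hfill$\blacksquare$

\section{Proof of Proposition \ref{adaptive}}\label{AppAdaptive}

Condition (\ref{hyp}) is immediate for large $\gamma$. Write $C=C(\gamma)$. Each frame has an uplink phase, which takes a fraction $q$ of the time, followed by a downlink phase. Rates are per complex symbol of the phase concerned, and signals are normalized by the noise. The users operate above the decoding threshold of the relay, and user 1 later resolves the relay's list. List decoding of lattice codes was used for relaying in \cite{Song}.

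In frame $k$, the relay receives $Y=X_1+U+X_2+Z$. The words $X_1$ and $X_2$ are drawn as in Appendix \ref{AppLattice} from balls of powers $\gamma-\frac32$ and $\gamma$. They use a fresh lattice with parameter $c=1-\gamma^{-1}+3\gamma^{-2}$, so their rates can approach
\[
\rho_1=\log\frac{\gamma-3/2}c=C-\frac{1.5}\gamma+O(\gamma^{-2}),\qquad\rho_2=\log\frac\gamma c=C+O(\gamma^{-2}).
\]
Let $L_k=X_1+X_2$. User 1 takes $U$ from a fresh Gaussian codebook of power $\frac32$ and rate $0.6/\gamma$. It carries a uniformly random hash of $L_{k-1}$. Assuming that all earlier steps were correct, each of the following steps succeeds with probability tending to one.

\begin{enumerate}
\item The relay decodes $U$ by the nearest neighbor rule. With a Gaussian codebook, this works at all rates below $C(\text{signal power}/\text{noise power})$ whenever the independent noise has an empirical power that converges in probability \cite{Lapidoth}. Here this limit is $0.75/\gamma+O(\gamma^{-2})$.

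\item After $U$ is removed, the linear estimate of $L_k$ has error variance $1-1/(2\gamma)+O(\gamma^{-2})$. As in Appendix \ref{AppLattice}, the expected size of the relay's list has exponent $0.5/\gamma+O(\gamma^{-2})$. The hash received in frame $k+1$ therefore identifies $L_k$.

\item In the downlink phase of frame $k$, the relay superimposes two Gaussian codewords. The first has power $(1-\gamma^{-3})P_r$ and is indexed by $L_{k-1}$. It delivers the message of user 1 to user 2 at any rate below $C'=C+O(\gamma^{-2})$. User 1 knows $L_{k-1}$, cancels this codeword, and receives the second one at SNR $\gamma^7$. The second codeword carries $Y$, rounded to multiples of $\gamma^{-2}$ in each real coordinate. This description has rate $5\log\gamma+O(1)$, so it fits if $q$ is close to $\frac12$.

\item User 1 subtracts $X_1+U$ from the rounded $Y$ and multiplies the result by $\gamma/(1+\gamma)$. The error of this estimate of $X_2$ is independent of the lattice. Its power is asymptotically at most $(\sqrt{\gamma/(1+\gamma)}+\gamma^{-2}/2)^2<c$. So user 1 decodes $X_2$ and learns $L_k$.
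\end{enumerate}
The power constraints are met after an arbitrarily small back-off. Choose $q$ by $q\rho_1=(1-q)C'$, so that $q\to\frac12$ as $\gamma\to\infty$. With many frames, the pair $(q\rho_1,q\rho_2)$ is achievable.

For a static channel, the set defined by (\ref{region}) is closed. Suppose that our pair satisfied (\ref{region}) with listening probability $\tilde q$. Then $(1-\tilde q)C\ge(1-q)C'$, so $\tilde q\le q+O(\gamma^{-2}/C)$. The uplink constraints then give $\log K_j\ge\rho_j-O(\gamma^{-2})$. Since $\alpha_j^2\le-\log\cos^2\alpha_j=C-\log K_j$, we get
\[
\alpha_1^2\le1.5/\gamma+O(\gamma^{-2}),\qquad\alpha_2=O(1/\gamma).
\]
For large $\gamma$, this contradicts $(\alpha_1+\alpha_2)^2=\alpha^2=2/\gamma+O(\gamma^{-2})$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{joint}}\label{AppJoint}

\subsection{Achievability}

A policy assigns a listening probability, powers, and a split to each state. It determines four average link rates, as in (\ref{region}), and an average power. With time sharing, these five-tuples form a convex set. By Appendix \ref{AppFixed}, each tuple with average power at most $P_t$ achieves, in each direction, the smaller of its uplink and downlink rates. We have
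\[
\eta_j\min\{x,y\}=\min_{0\le\mu_j\le\eta_j}\{(\eta_j-\mu_j)x+\mu_jy\}.
\]
Apply the minimax theorem over the compact set of $\mu$, and Lagrange duality to the power constraint, which is strictly feasible. The remaining maximization is carried out state by state and gives $G(\mu,\xi)$. Hence, the weighted sum rate $\inf G$ is achievable.

\subsection{Location of the Optimal Weights}

Define $\theta_j$ by $\cos^2\theta_j=\gamma_j/(1+\gamma_j)$. Then $\cos\alpha=\cos\theta_1\cos\theta_2$, so $\alpha\le\theta_1+\theta_2$. Thus some split has $K_j\ge\gamma_j$ for both $j$, and
\[
\sum_jw_j\log\gamma_j\le\Phi_w\le\sum_jw_j\log(1+\gamma_j).
\]
Let $\nu=w_1+w_2$. Maximizing over the powers, we obtain, uniformly in the state and the weights,
\begin{equation}\label{metrics}
\begin{aligned}
\Lambda_u&=\sum_jw_j\log\frac{w_jS_j}{e\xi}+O(\xi),\\
\Lambda_d&=\mu_1\log S_2+\mu_2\log S_1+(1-\nu)\log\frac{1-\nu}{e\xi}+O(\xi).
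\end{aligned}
\end{equation}
For $\xi\le1$, it follows that $G=\max\{\nu,1-\nu\}\log(1/\xi)+\xi P_t+O(1)$. Also $G\ge\xi P_t$ for all $\xi$, and $G$ is lower semicontinuous. So a minimizer exists. Comparison with $\nu=\frac12$ and $\xi=1/P_t$ shows that, at a minimizer, $\xi P_t$ is bounded above and away from zero, and $\nu\to\frac12$ as $P_t\to\infty$.

Let $\delta=P_t^{-1/2}$, and suppose that $w_2\le\delta$ at a minimizer. Increase $w_2$ by $\delta$ and decrease $w_1$ by $3\delta/4$, which is feasible for large $P_t$. By (\ref{metrics}), both metrics change by at most $-\frac\delta4\log P_t+O(\delta)<0$ in every state. This contradicts minimality. The same argument applies to $w_1$. Hence, $w_j/\xi\to\infty$ for both $j$.

\subsection{Converse}

Fix a minimizer, and let $\lambda_j=w_j/\nu$. For large $P_t$, all powers in the box $P_j\in[0.99w_j/\xi,\ w_j/\xi]$ give SNRs of at least $200$ in every state. The $\lambda$-optimal split then has $K_j\ge198$. So the continuous map $P_j\mapsto w_j(1-\lambda_j/K_j)/\xi$, $j=1,2$, sends the box into itself. By Brouwer's theorem, each state has reference powers with
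\[
\xi P_j=w_j(1-\lambda_j/K_j),\qquad P_jS_j\ge200 .
\]

Take any code, and define $R_j'$ and $\epsilon_j$ as in Appendix \ref{AppFixed}. Let $\hat P_1,\hat P_2,\hat P_r$ be the actual expected powers in a slot given $\cS$. Apply Lemma \ref{key} with the reference SNRs and $p=200$, and multiply by $\nu$. An uplink slot contributes to $\nu\Gamma/n$ the amount
\[
\sum_j\big[w_j\log K_j+\xi(\hat P_j-P_j)\big]\le\Lambda_u+\xi(\hat P_1+\hat P_2).
\]
By (\ref{downinfo}), a downlink slot contributes at most $\Lambda_d+\xi\hat P_r$ to the bound on $N\sum_j\mu_j(R_j'+\epsilon_j)$. We add the two bounds, average over $\cS$, and use the power constraint. Since $180\lambda_1\lambda_2/200\le0.225$,
\[
\eta_1R_1'+\eta_2R_2'\le G(\mu,\xi)+0.225\,\nu\min\{\epsilon_1,\epsilon_2\}-\mu_1\epsilon_1-\mu_2\epsilon_2 .
\]
For large $P_t$, we have $\mu_1+\mu_2=1-\nu\ge0.225\,\nu$. The right side is therefore at most $G(\mu,\xi)$, and Fano's inequality completes the proof. \hfill$\blacksquare$

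\end{document}
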